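\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\begin{center}{\Large\bf Optimal teleportation over an arbitrary measure}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the size of $W_p(\mu+\eps\nu_+,\mu+\eps\nu_-)$, where $p>1$ and $\nu_\pm$ are probability measures on the support of $\mu$. Wolansky bounded it by $C\eps^q$ with $q=\min(1,1/p+1/d)$, up to a logarithm in the borderline case, when $\mu$ is strongly $d$-connected. He conjectured that an arc-connected support and the bound $\mu(B_r)\geq Kr^d$ are enough.

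We treat every measure $\mu$ on every compact metric space. Up to constants depending only on $p$, the worst case over $\nu_\pm$ is the value of a length--volume problem for Lipschitz weights. This gives a necessary and sufficient condition for each H\"older or log-Lipschitz estimate.

The conjecture is false for all $d>1$ and $p>1$: the optimal exponent under its hypotheses is $\max(1/p,1/d)$. We also find the optimal rate, logarithms included, on a class of prescribed supports. On a Lipschitz domain in $\R^n$ the conjecture holds exactly when $d=n$ or $d<(n-1)p$. On the Sierpi\'nski carpet it holds exactly when $d<(Q-1)p$, where $Q$ is the Ahlfors regular conformal dimension.

Finally, Wolansky's teleportation formula for disconnected supports extends to $d$-connected components if and only if $p>d$.
\end{abstract}

\section{Introduction}
\subsection{Notation}
\begin{itemize}
\item $X$ is a compact metric space with more than one point, rescaled to have diameter $1$. Its distance is written $|x-y|$. For an open ball $B=B(x,r)$ we put $\lambda B:=B(x,\lambda r)$.
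\item $\cM_+$, $\cM_1$ and $\cM_0$ denote the finite Borel measures on $X$ which are, respectively, non-negative, probabilities, and of total mass zero. We write $\langle\nu,u\rangle:=\int u\,d\nu$, and $\|\nu\|_{TV}$ for the total variation.
\item The letter $\mu$ stands for a probability measure whose support is $X$.
\item Throughout, $1<p<\infty$. For $s>1$ we put $s':=s/(s-1)$, and for $0<t\le1$ we put $\ell(t):=\ln(e/t)$.
\item $a\lesssim b$ means $a\leq Cb$, with $C$ independent of $\eps$ and of the points, radii and functions involved. $a\asymp b$ means $a\lesssim b\lesssim a$.
\end{itemize}

\subsection{Background}
For $m_0,m_1\in\cM_+$ of equal mass, $W_p^p(m_0,m_1)$ is the minimum of $\int|x-y|^pd\pi$ over the plans $\pi$ with marginals $m_0,m_1$. Kantorovich duality ([V], Theorem 5.10) states that
\be\label{dual}
W_p^p(m_0,m_1)=\max\left\{\langle m_0,\phi\rangle-\langle m_1,\psi\rangle\ ;\ \phi(x)-\psi(y)\leq|x-y|^p\ \ \forall x,y\right\},
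\ee
and that the maximum is attained by functions with Lipschitz constant at most $p$. Scaling a plan, or adding mass on the diagonal, shows that
\be\label{mono}
W_p(hm_0+\eta,\,hm_1+\eta)\leq h^{1/p}\,W_p(m_0,m_1)\qquad (h>0,\ \eta\in\cM_+).
\ee
The quantity we study is
$$\omega_\mu(\eps):=\sup_{\nu_\pm\in\cM_1}W_p(\mu+\eps\nu_+,\mu+\eps\nu_-).$$
By (\ref{mono}), $\omega_\mu(\eps)\leq\eps^{1/p}$. The question is how much the presence of $\mu$ improves on this.

For regular measures, $W_p$ linearizes to a weighted negative Sobolev norm; see [W1], and [P] for non-asymptotic comparisons when $p=2$. For densities bounded below, $W_p$ is controlled by negative Besov norms [NB]. These norms may be infinite for a difference of Dirac masses. Zighem [Z] recently bounded $W_p^p(m_0,m_1)$ by a Besov norm of $m_0-m_1$ with no assumption on densities. Such a bound does not involve the common mass $\mu$, so here it gives the order $\eps^{1/p}$. Lower bounds on the mass of balls were used in [BJR] and [JR] to control $W_\infty$ by $W_p$.

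\subsection{Measures of connected support}
Call $\mu$ {\it $d$-connected} if $X$ is connected and, for some $K>0$,
\be\label{low}\mu(B(x,r))\geq Kr^d\qquad (x\in X,\ 0<r\leq1).\ee
Wolansky [W2] asks for arc-connectedness. Our upper bounds do not need it, and our explicit examples have it. His {\it strongly $d$-connected} measures satisfy a further condition: any two points are linked by a bounded number of pencils. A pencil is a family of uniformly Lipschitz curves $\Phi(\cdot,b):[0,1]\to X$ with common endpoints, indexed by a probability space, such that
\be\label{pencil}\Phi_\#\left(K t^{d-1}(1-t)^{d-1}dt\,db\right)\leq\mu .\ee
(He also requires $\Phi$ to be injective for $0<t<1$.) For such measures in Euclidean space, Theorem 1 of [W2] states that, for $\eps\le1$,
\be\label{W}
\omega_\mu(\eps)\lesssim\begin{cases}\eps^{\min(1,\,1/p+1/d)}&\text{if }1/p+1/d\neq1,\\ \eps\,\ell(\eps)^{1/p}&\text{if }1/p+1/d=1.\end{cases}
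\ee
He conjectured ([W2], Remark 2.2) that $d$-connectedness suffices for the main results of his paper.

We first dispense with hypotheses altogether. Theorem \ref{T1} is a two-sided estimate of $W_p$ between arbitrary measures. From it, Theorem \ref{T2} determines $\omega_\mu$ for every $\mu$ and characterizes the measures which satisfy (\ref{W}). Theorem \ref{T3} disproves the conjecture and gives the exponent which replaces it. Theorem \ref{T4} gives the optimal rate on a fixed support, for a class of supports that includes Lipschitz domains and the Sierpi\'nski carpet. These results identify orders of magnitude; we do not compute optimal constants.

\subsection{Application: curves of measures}
A bound on $\omega_\mu$ turns regularity of a curve of measures in total variation into H\"older regularity in $W_p$. Theorem 2 of [W2] does this for strongly $d$-connected measures. Corollary \ref{C3} does it for any bound $\omega_\mu(\eps)\lesssim\eps^q$, and gives the optimal exponent in the $d$-connected class.

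\subsection{Disconnected support}
If $X$ has finitely many strongly $d$-connected components, Theorem 3 of [W2] identifies the limit of $\eps^{-1}W_p^p(\mu+\eps\nu,\mu)$ as a transport cost on a finite graph. Theorem \ref{T5} decides when $d$-connected components suffice.

\section{Detailed Description of Main Results}
\begin{defi}
Let $\cL$ be the set of $1$-Lipschitz functions $\rho:X\to[0,1]$. For $\rho\in\cL$, call $u:X\to\R$ {\em $\rho$-admissible} if for all $x,y\in X$
$$|u(x)-u(y)|\leq c_\rho(x,y):=|x-y|\,\big(\rho(x)+\rho(y)+|x-y|\big)^{p-1}.$$
For $\nu\in\cM_0$ put
$$\|\nu\|_\rho:=\sup_{u\ \rho\text{-admissible}}\langle\nu,u\rangle,\qquad D(\rho):=\max_{x,y\in X}\|\delta_x-\delta_y\|_\rho,\qquad A(\rho):=\int\rho^p\,d\mu .$$
\end{defi}
Thus $D(\rho)$ is the largest oscillation of an admissible function. Equivalently, it is the diameter of $X$ for the pseudometric obtained by minimizing $\sum c_\rho(x_{i-1},x_i)$ over finite chains.

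\begin{remark}
If $X$ is a convex body, then $|\nabla u|\leq\rho^{p-1}$ implies admissibility, and admissibility implies $|\nabla u|\leq(2\rho)^{p-1}$. So $D(\rho)$ is comparable to the diameter for the length element $\rho^{p-1}ds$. Without the constraints on $\rho$, the supremum in Theorem \ref{T1} would be a multiple of the $p$-th power of a weighted negative Sobolev norm. The constraint $|\nabla\rho|\leq1$ is what makes the comparison valid for all measures.
\end{remark}

\subsection{Arbitrary support}
\begin{theorem}\label{T1}
For all $m_0,m_1\in\cM_+$ of equal mass,
$$W_p^p(m_0,m_1)\asymp\sup_{\rho\in\cL}\left\{\|m_0-m_1\|_\rho-\int\rho^p\,d(m_0+m_1)\right\},$$
with constants depending only on $p$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\mu$ be any probability measure with support $X$.
\begin{description}
\item{i)} For all $\eps>0$, with constants depending only on $p$,
$$\omega_\mu(\eps)^p\asymp\sup_{\rho\in\cL}\{\eps D(\rho)-A(\rho)\}.$$
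\item{ii)} Let $\gamma>1$ and $\alpha\in\{0,1\}$. The estimate $\omega_\mu(\eps)^p\lesssim\eps^\gamma\ell(\eps)^\alpha$ holds for $0<\eps\leq1$ if and only if
\be\label{crit}D(\rho)\lesssim A(\rho)^{1-1/\gamma}\,\ell(A(\rho))^{\alpha/\gamma}\qquad\text{for all }\rho\in\cL.\ee
The right side is read as $0$ when $A(\rho)=0$.
\item{iii)} If $m_0,m_1\in\cM_+$ have equal mass, $m_0+m_1\geq\mu$ and $\|m_0-m_1\|_{TV}\leq2\eps$, then $W_p(m_0,m_1)\leq C(p)\,\omega_\mu(\eps)$.
\end{description}
\end{theorem}
Remark \ref{recover} derives (\ref{W}) from (ii).

\subsection{Connected support}
A measure $\sigma\in\cM_1$ is {\it $n$-regular} if $\sigma(B(x,r))\asymp r^n$ for $x\in X$ and $0<r\leq1$. The number $n$ need not be an integer.

\begin{theorem}\label{T3}
Let $d\geq1$. Every $d$-connected $\mu$ satisfies
\be\label{opt}\omega_\mu(\eps)\leq C(p,d,K)\,\eps^{\max(1/p,\,1/d)}\qquad(0<\eps\leq1).\ee
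There is a $d$-regular measure on an arc in a Euclidean space for which $\omega_\mu(\eps)\asymp\eps^{\max(1/p,1/d)}$ for every $p>1$. Hence (\ref{W}) holds for all $d$-connected measures if $d=1$, and fails for every pair $d>1$, $p>1$.
\end{theorem}

One may still hope for (\ref{W}) on better supports. The next definition uses the Poincar\'e and capacity conditions which are standard in analysis on fractals; see [MS], [Y].

\begin{defi}\label{energy}
Let $X$ be connected and carry an $n$-regular measure $\sigma$. Write $f_B$ for the $\sigma$-mean of $f$ on $B$. For $s>1$ and $\beta>0$, an {\em $(s,\beta)$-energy} consists of a linear space $\cF\subset C(X)$, containing the constants and closed under $f\mapsto|f|$, and measures $\Gamma_f\in\cM_+$ $(f\in\cF)$ with the following properties.
\begin{description}
\item{(E1)} For every open $U$, the map $f\mapsto\Gamma_f(U)^{1/s}$ is a seminorm, which vanishes when $f$ is constant on $U$. Moreover, $\Gamma_{|f|}\leq\Gamma_f$.
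\item{(E2)} For some $\Lambda\geq2$, all $f\in\cF$ and all balls $B$ of radius $r$,
$$\int_B|f-f_B|^sd\sigma\lesssim r^\beta\,\Gamma_f(\Lambda B).$$
\item{(E3)} Every ball $B$ of radius $r\leq1$ has a {\em cutoff}: a function $f\in\cF$ with $0\leq f\leq1$, $f=1$ on $B$, $f=0$ outside $2B$, and $\Gamma_f(X)\lesssim r^{n-\beta}$.
\end{description}
\end{defi}
On such a space, counting disjoint balls shows that (\ref{low}) forces $d\geq n$.

\begin{theorem}\label{T4}
Let $d\geq n$, and suppose that $X$ has an $(s,\beta)$-energy with
\be\label{rel}p(s-1)=\beta+d-n.\ee
Then every $d$-connected $\mu$ with support $X$ satisfies, for $0<\eps\leq1$,
\be\label{rates}
\omega_\mu(\eps)^p\lesssim\begin{cases}\eps^{s'}&\text{if }\beta>n,\\ \eps^{s'}\ell(\eps)&\text{if }\beta=n,\\ \eps^{1+p/d}&\text{if }\beta<n.\end{cases}
\ee
In each case there is a $d$-connected $\mu$ with support $X$ for which the reverse inequality holds for all small $\eps$. If $d=n$ one may take $\mu=\sigma$.
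\end{theorem}

\begin{corollary}\label{C1}
Let $X$ be the closure of a bounded connected Lipschitz domain in $\R^n$, and let $d\geq n$. The optimal bound for $d$-connected measures with support $X$ is
$$\omega_\mu(\eps)^p\lesssim\begin{cases}\eps^{1+\frac{p-1}{d-n+1}}&\text{if }d>(n-1)p,\\ \eps^{1+p/d}\,\ell(\eps)&\text{if }d=(n-1)p,\\ \eps^{1+p/d}&\text{if }d<(n-1)p.\end{cases}$$
In particular, they all satisfy (\ref{W}) if and only if $d=n$ or $d<(n-1)p$.
\end{corollary}
In the first case the rate is attained even by a measure with bounded density (Remark \ref{density}).

\begin{corollary}\label{C2}
Let $X$ be the standard Sierpi\'nski carpet, $n=\ln8/\ln3$, and let $Q$ be its Ahlfors regular conformal dimension. For every $p>1$ and $d\geq n$ there is an energy satisfying (\ref{rel}), so (\ref{rates}) is the optimal bound. All $d$-connected measures with support $X$ satisfy (\ref{W}) if and only if $d<(Q-1)p$.
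\end{corollary}

\subsection{Curves of probability measures}
\begin{corollary}\label{C3}
Let $\mu_{(t)}$, $t\in I$, be compactly supported probability measures whose supports do not increase with $t$. Suppose that $\|\mu_{(t)}-\mu_{(\tau)}\|_{TV}\leq\int_\tau^th$ for $\tau<t$, where $h\in L^r(I)$ and $1<r\leq\infty$. If $\omega_{\mu_{(t)}}(\eps)\lesssim\eps^q$ for $\eps\le1$, uniformly in $t$, then
$$W_p(\mu_{(t)},\mu_{(\tau)})\lesssim\Big(\int_\tau^th\Big)^q\lesssim|t-\tau|^{q(1-1/r)}.$$
For uniformly $d$-connected measures one may take $q=\max(1/p,1/d)$. This exponent cannot be increased, even for $r=\infty$ and a fixed support.
\end{corollary}

\section{Proofs of the estimates}
\subsection{Proof of Theorem \ref{T1}}
The first lemma inserts a regular function between two Kantorovich potentials. It is a metric relative of Lasry--Lions regularization [LL] and of Ilmanen's insertion lemma [I]. For $p=2$ in $\R^k$, the distance $W_2$ is compared with a distance dual to $C^{1,1}$ functions in [BB].

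\begin{lemma}\label{insert}
Let $\phi,\psi\in C(X)$ satisfy $\phi(x)-\psi(y)\leq|x-y|^p$ for all $x,y$, and put $g:=\psi-\phi\geq0$ and $C_1:=p\,6^p$. There are $\rho\in\cL$ and $u$ such that $\rho^p\leq g$, $\phi\leq u\leq\psi$, and $u/C_1$ is $\rho$-admissible.
\end{lemma}
\begin{proof}
Define
$$u(y):=\min_z\{\psi(z)+2^p|y-z|^p\},\qquad \rho(y):=\min\Big\{1,\ \min_x\big(g(x)^{1/p}+|x-y|\big)\Big\}.$$
Then $\rho\in\cL$, $\rho^p\leq g$ and $\phi\leq u\leq\psi$. Fix $y$, let $z$ be a minimizer for $u(y)$, and put $h:=|y-z|$. For every $x$,
\begin{align*}
\psi(x)+2^p|x-y|^p\geq\psi(z)+2^ph^p&\geq\phi(x)-(|x-y|+h)^p+2^ph^p\\
&\geq\phi(x)-2^{p-1}|x-y|^p+2^{p-1}h^p .
\end{align*}
Hence $h^p\leq g(x)+3|x-y|^p$ for every $x$. As also $h\leq1$, we get $h\leq3\rho(y)$. Using $z$ as a competitor for $u(x)$,
$$u(x)-u(y)\leq2^p\big((h+|x-y|)^p-h^p\big)\leq p2^p|x-y|\big(3\rho(y)+|x-y|\big)^{p-1},$$
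which is at most $C_1c_\rho(x,y)$.
\end{proof}

The second lemma follows the linear interpolation between the measures, as in [P].

\begin{lemma}\label{pad}
With $m:=m_0+m_1$ we have $W_p(m_0,m_1)\leq C(p)\,W_p(m+m_0,m+m_1)$.
\end{lemma}
\begin{proof}
Let $H:=W_p(m+m_0,m+m_1)$ and $m_t:=(1-t)m_0+tm_1$. For $0<t\leq1/4$,
$$m_t=t(m+m_0)+(1-3t)m_0,\qquad m_{2t}=t(m+m_1)+(1-3t)m_0 .$$
So $W_p(m_t,m_{2t})\leq t^{1/p}H$ by (\ref{mono}). Also $W_p(m_0,m_t)\to0$ as $t\to0$, again by (\ref{mono}). Summing over $t=2^{-j}$ gives $W_p(m_0,m_{1/2})\leq H\sum_{j\geq2}2^{-j/p}$. The same bound holds for $W_p(m_{1/2},m_1)$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S$ be the supremum in the statement. By Young's inequality, $c_\rho(x,y)\leq\rho(x)^p+\rho(y)^p+C(p)|x-y|^p$. Integrating against an optimal plan gives $S\leq C(p)W_p^p(m_0,m_1)$.

Conversely, let $(\phi,\psi)$ be optimal in (\ref{dual}) for the pair $(m+m_0,m+m_1)$, and take $u,\rho$ from Lemma \ref{insert}. With $H$ as above,
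$$H^p=\langle m_0,\phi\rangle-\langle m_1,\psi\rangle-\int g\,dm\leq C_1\|m_0-m_1\|_\rho-\int\rho^pdm .$$
For $0<\lambda\leq1$ we have $\lambda\rho\in\cL$ and $c_{\lambda\rho}\geq\lambda^{p-1}c_\rho$, hence
\be\label{scale}\|\nu\|_{\lambda\rho}\geq\lambda^{p-1}\|\nu\|_\rho .\ee
Testing $S$ with $\rho/C_1$ therefore gives $S\geq C_1^{-p}H^p$. Lemma \ref{pad} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $\Psi(\eps)$ be the supremum in (i). For $m_0,m_1$ as in (iii) we have $\|m_0-m_1\|_\rho\leq\eps D(\rho)$, so Theorem \ref{T1} gives $W_p^p(m_0,m_1)\lesssim\Psi(\eps)$. In particular $\omega_\mu^p\lesssim\Psi$. Both (i) and (iii) will follow from $\Psi\lesssim\omega_\mu^p$.

Fix $\rho\in\cL$, and let $M=\rho(z)$ be its maximum. Since $\rho\geq M/2$ on $B(z,M/2)$, the function $(M/2)^{p-1}(M/2-|\cdot-z|)_+$ is $\rho$-admissible. It vanishes somewhere, because $X$ has diameter $1\geq M$. Hence $M^p\leq2^pD(\rho)$.

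Choose $x,y$ with $\|\delta_x-\delta_y\|_\rho=D(\rho)$, and put $\lambda:=2^{-p-2}$. Apply Theorem \ref{T1} to $\mu+\eps\delta_x$ and $\mu+\eps\delta_y$ with the weight $\lambda\rho$. By (\ref{scale}),
$$C\omega_\mu(\eps)^p\geq\lambda^{p-1}\eps D(\rho)-2\lambda^p\big(A(\rho)+\eps M^p\big)\geq\tfrac12\lambda^{p-1}\big(\eps D(\rho)-A(\rho)\big).$$
This proves (i) and (iii).

For (ii), write $D=D(\rho)$ and $A=A(\rho)\leq1$. If the estimate on $\omega_\mu$ holds, then (i) gives $\eps D\leq A+C\eps^\gamma\ell(\eps)^\alpha$ for $\eps\le1$. Take $\eps^\gamma=A/\ell(A)^\alpha$. Then $\ell(\eps)\lesssim\ell(A)$, and (\ref{crit}) follows. If $A=0$, let $\eps\to0$ instead.

Conversely, assume (\ref{crit}). If $A\geq\eps^\gamma$, then $\ell(A)\lesssim\ell(\eps)$, and Young's inequality gives $\eps D-A\lesssim\eps^\gamma\ell(\eps)^\alpha$. If $A\leq\eps^\gamma$, the right side of (\ref{crit}) is $\lesssim\eps^{\gamma-1}\ell(\eps)^{\alpha/\gamma}$, which gives the same bound. Now apply (i). \hfill$\Box$

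\subsection{Proof of Theorem \ref{T3}}
We use a covering of Whitney type.

\begin{lemma}\label{cover}
Let $N\geq100$ and let $\tau:X\to(0,2]$ be $1$-Lipschitz. There are finitely many disjoint balls $B_i=B(x_i,r_i)$, with $r_i=\tau(x_i)/N$, such that:
\begin{description}
\item{a)} The balls $3B_i$ cover $X$, and $\frac12\leq\tau/\tau(x_i)\leq\frac32$ on $\frac N2B_i$. In particular $r_j\leq3r_i$ if $\frac N2B_i$ meets $\frac N2B_j$.
\item{b)} If $X$ is connected, any two points are joined by a chain of distinct balls $3B_i$ in which consecutive balls meet.
\item{c)} If $X$ carries an $n$-regular measure, each $\frac N2B_i$ meets a bounded number of the balls $\frac N2B_j$.
\end{description}
\end{lemma}
\begin{proof}
Take a maximal disjoint family of balls $B(x,\tau(x)/N)$. It is finite, since $X$ is compact and $\min\tau>0$. Every $B(x,\tau(x)/N)$ meets some $B_i$, and then $|x-x_i|<2r_i+|x-x_i|/N$, so $x\in3B_i$. The rest of (a) is the Lipschitz condition. The intersection graph of an open cover of a connected space is connected, which gives (b). The balls $B_j$ counted in (c) are disjoint, have radius comparable to $r_i$, and lie in a fixed multiple of $B_i$. Comparing measures gives (c).
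\end{proof}

In proving (\ref{crit}) we may assume $\rho>0$: replace $\rho$ by $\max(\rho,\eta)$, which does not decrease $D$, and let $\eta\to0$. Let $\mu$ be $d$-connected, apply the lemma with $\tau=\rho$, and write $A=A(\rho)$. Since the $B_i$ are disjoint, (\ref{low}) gives
\be\label{sums}
\sum_ir_i^d\lesssim1,\qquad\sum_ir_i^{p+d}\lesssim A,\qquad\max\rho\lesssim R:=A^{1/(p+d)} .
\ee
The last bound is the counterpart of the $L^\infty$ estimates of [BJR] and [JR].

If $p\leq d$, then (\ref{opt}) is the trivial bound. Let $p>d$. An admissible function oscillates by $O(r_i^p)$ on $3B_i$. By (b), H\"older's inequality and (\ref{sums}),
\be\label{chain}
D(\rho)\lesssim\sum_ir_i^p\leq\Big(\sum_ir_i^{p+d}\Big)^{1-d/p}\Big(\sum_ir_i^d\Big)^{d/p}\lesssim A^{1-d/p}.
\ee
This is (\ref{crit}) with $\gamma=p/d$ and $\alpha=0$, and (\ref{opt}) follows.

For optimality we use Assouad's theorem [A]: for every $d\geq1$ there are $k$ and a map $\Theta:[0,1]\to\R^k$ with $|\Theta(t)-\Theta(\tau)|\asymp|t-\tau|^{1/d}$. The von Koch curve is an example. Let $X=\Theta([0,1])$, and let $\mu$ be the image of Lebesgue measure, which is $d$-regular.

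Suppose that $m_0,m_1$ have mass at most $2$ and $m_0-m_1=\eps(\delta_{\Theta(1)}-\delta_{\Theta(0)})$. For an optimal plan $\pi$,
\be\label{snow}
\eps=\int\big(\Theta^{-1}(x)-\Theta^{-1}(y)\big)d\pi\lesssim\int|x-y|^dd\pi\lesssim W_p(m_0,m_1)^{\min(p,d)} .
\ee
The last step uses $|x-y|\leq1$ if $p\leq d$, and H\"older's inequality if $p>d$. Thus $\omega_\mu(\eps)\gtrsim\eps^{\max(1/p,1/d)}$. For $d>1$ this exponent is smaller than $\min(1,1/p+1/d)$. For $d=1$ both exponents equal $1$. \hfill$\Box$

\begin{remark}\label{recover}
Wolansky's estimate (\ref{W}) follows from Theorem \ref{T2}. Along a curve of a pencil, an admissible function changes by at most $C\int_0^1\rho(\Phi(t,b))^{p-1}dt$. Average over $b$. Use $\rho\lesssim R$ for $t$ within $R/2$ of an endpoint, and use H\"older's inequality with (\ref{pencil}) for the other $t$. This gives
$$D(\rho)\lesssim R^p+A^{1/p'}\Big(\int_{R/2}^1t^{-(d-1)(p-1)}dt\Big)^{1/p}.$$
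The right side is $\lesssim A^{1/p'}$, $A^{1/p'}\ell(A)^{1/p}$ or $A^{p/(p+d)}$, according as $1/p+1/d$ is greater than, equal to or less than $1$. These are the three instances of (\ref{crit}) needed for (\ref{W}).
\end{remark}

\subsection{Proof of Theorem \ref{T4}: upper bounds}
Put $\kappa:=n-\beta$, so that (\ref{rel}) reads
\be\label{rel2}ps+\kappa=p+d .\ee
If $B'\subset B$ are balls whose radii are comparable to $r\leq10$, then (E2) gives
\be\label{means}|f_{B'}-f_B|\lesssim\big(r^{-\kappa}\,\Gamma_f(\Lambda B)\big)^{1/s}.\ee
Let $\rho\in\cL$ be positive, let $u$ be $\rho$-admissible, and take $N=100\Lambda$. We keep the notation of (\ref{sums}).

\medskip\noindent{\it Step 1: there is $f\in\cF$ with $|f-u|\lesssim R^p$ and $\Gamma_f(X)\lesssim A$.}

Let $f_i$ be a cutoff for $3B_i$. Put $F_0:=0$, $F_i:=\max(f_1,\dots,f_i)$ and $\chi_i:=F_i-F_{i-1}$. Then $0\leq\chi_i\leq f_i$ and $\sum\chi_i=1$. Define $f:=\sum u(x_i)\chi_i$. Since $u$ oscillates by $O(r_i^p)$ on $6B_i$, we have $|f-u|\lesssim R^p$.

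The identity $2\max(v,w)=v+w+|v-w|$ and (E1) give
$$\Gamma_{\chi_i}(3B_j)^{1/s}\leq2\sum_l\Gamma_{f_l}(3B_j)^{1/s}\lesssim r_j^{\kappa/s}.$$
Indeed, only those $l$ for which $6B_l$ meets $3B_j$ contribute, and their number is bounded. Next,
$$f-u(x_j)=\sum_i\big(u(x_i)-u(x_j)\big)\chi_i .$$
Boundedly many of these terms are non-zero on $3B_j$, and their coefficients are $O(r_j^p)$. So $\Gamma_f(3B_j)\lesssim r_j^{ps+\kappa}=r_j^{p+d}$. Summing over $j$ and using (\ref{sums}) finishes the step.

\medskip\noindent{\it Step 2: the oscillation of $u$.}

This is a chaining argument of the kind used in [HK]. Fix $x,y\in X$, and apply Lemma \ref{cover} to
$$\tau:=R+\min(|\cdot-x|,|\cdot-y|).$$
Let $B'_1,\dots,B'_m$, with radii $t_1,\dots,t_m$, be balls of the new family whose triples form a chain from $x$ to $y$. We have $t_1\asymp t_m\asymp R$, so Step 1 gives
$$|u(x)-f_{B'_1}|+|u(y)-f_{B'_m}|\lesssim R^p .$$
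Both $B'_i$ and $B'_{i+1}$ lie in $21B'_i$, and the balls $21\Lambda B'_i$ have bounded overlap by (c). By (\ref{means}) and H\"older's inequality,
\begin{align*}
|u(x)-u(y)|&\lesssim R^p+\sum_i\big(t_i^{-\kappa}\,\Gamma_f(21\Lambda B'_i)\big)^{1/s}\\
&\lesssim R^p+A^{1/s}\Big(\sum_it_i^{-\kappa/(s-1)}\Big)^{1/s'} .
\end{align*}
All $t_i$ lie in $[R/N,2/N]$. The balls with $t\leq t_i<2t$ are disjoint and have centers within $2Nt$ of $\{x,y\}$, so their number is bounded independently of $t$. The last sum is therefore $\lesssim1$, $\ell(A)$ or $R^{-\kappa/(s-1)}$, according as $\kappa<0$, $\kappa=0$ or $\kappa>0$. Using (\ref{rel2}) and $A=R^{p+d}\leq1$, we obtain in these three cases
$$D(\rho)\lesssim A^{1/s},\qquad D(\rho)\lesssim A^{1/s}\ell(A)^{1/s'},\qquad D(\rho)\lesssim A^{p/(p+d)} .$$
Theorem \ref{T2}(ii) now gives (\ref{rates}). \hfill$\Box$

\subsection{Proof of Theorem \ref{T4}: lower bounds}
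If $d=n$, let $\mu=\sigma$. If $d>n$, choose maximal $2^{-j}$-separated sets $S_0\subset S_1\subset\cdots$ in $X$ and let
$$\mu:=c\sum_{j\geq0}2^{-jd}\sum_{z\in S_j}\delta_z .$$
The series converges because $\#S_j\lesssim2^{jn}$, and $c$ normalizes the mass. Every point is within $2^{-j}$ of $S_j$, so $\mu$ is $d$-connected with support $X$.

\begin{lemma}\label{test}
Let $f\in\cF$ and $0<R\leq1$ satisfy $\Gamma_f(X)\leq R^{p+d}$. Then for all $x,y\in X$ and $\eps>0$,
$$\eps\big(f_{B(x,R)}-f_{B(y,R)}\big)\lesssim W_p^p(\mu+\eps\delta_x,\mu+\eps\delta_y)+\Gamma_f(X)+\eps R^p .$$
\end{lemma}
\begin{proof}
With the convention $\sup\emptyset=0$, define
$$a(z):=\sup\{r>0\ ;\ \Gamma_f(B(z,r))>r^{p+d}\},\qquad\rho(z):=\inf_w\{a(w)+|z-w|\}.$$
Then $\rho$ is $1$-Lipschitz and $\rho\leq a\leq R$. If $r>\rho(z)$, there is $w$ with $a(w)<r$ and $B(z,r)\subset B(w,2r)$. Hence
\be\label{stop}\Gamma_f(B(z,r))\leq(2r)^{p+d}\qquad\text{for }r>\rho(z).\ee

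For each $z$ with $a(z)>0$ choose $r_z>a(z)/2$ with $\Gamma_f(B(z,r_z))>r_z^{p+d}$. By Vitali's covering lemma, these balls have a disjoint subfamily $B(z_i,r_i)$ such that each $B(z,r_z)$ meets a member with $r_z\leq2r_i$. Then $z\in B(z_i,3r_i)$ and $\rho(z)\leq4r_i$. Therefore
\be\label{vit}\int\rho^{p+d-n}d\sigma\lesssim\sum_ir_i^{p+d}\leq\Gamma_f(X).\ee

Define the bounded Borel function $u(z):=f_{B(z,\rho(z))}$, with $u(z):=f(z)$ where $\rho(z)=0$. By (\ref{stop}) and (\ref{rel2}), the right side of (\ref{means}) is $O(r^p)$ for $B=B(z,r)$ whenever $r\geq\rho(z)$. Summing over dyadic radii gives
\be\label{tel}|u(z)-f_{B(z,r)}|\lesssim r^p\qquad(\rho(z)\leq r\leq4,\ r>0).\ee
For $z\neq w$ take $r=\rho(z)+|z-w|$. Then $r\geq\rho(w)$ and $B(w,r)\subset B(z,2r)$. So (\ref{means}) and (\ref{tel}) give $|u(z)-u(w)|\lesssim r^p$. By symmetry,
\be\label{osc}|u(z)-u(w)|\lesssim\min(\rho(z),\rho(w))^p+|z-w|^p .\ee

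Let $Z:=\emptyset$ if $d=n$, and $Z:=\bigcup_j\{z\in S_j\ ;\ \rho(z)\leq2^{-j}\}$ if $d>n$. Put $g:=\rho^p1_{X\setminus Z}$. Since the sets $S_j$ are nested, distinct points $z,w\in Z$ satisfy $\min(\rho(z),\rho(w))\leq|z-w|$. Thus (\ref{osc}) implies, for all $z,w\in X$,
\be\label{osc2}|u(z)-u(w)|\lesssim g(z)+g(w)+|z-w|^p .\ee

We claim that $\int g\,d\mu\lesssim\Gamma_f(X)$. For $d=n$ this is (\ref{vit}). For $d>n$, note that the balls $B(z,2^{-j-1})$, $z\in S_j$, are disjoint, and that $\rho>\rho(z)/2$ on such a ball if $\rho(z)>2^{-j}$. Hence
\begin{align*}
\int g\,d\mu&\lesssim\sum_j2^{-jd}\sum_{z\in S_j,\ \rho(z)>2^{-j}}\rho(z)^p\\
&\lesssim\sum_j2^{-j(d-n)}\int_{\{\rho>2^{-j-1}\}}\rho^pd\sigma\lesssim\int\rho^{p+d-n}d\sigma ,
\end{align*}
and (\ref{vit}) proves the claim.

Integrating (\ref{osc2}) against an optimal plan now gives
$$\eps\big(u(x)-u(y)\big)\lesssim W_p^p(\mu+\eps\delta_x,\mu+\eps\delta_y)+\Gamma_f(X)+\eps R^p .$$
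Finally, apply (\ref{tel}) at $x$ and at $y$ with $r=R$.
\end{proof}

In the first two cases below, fix $x,y$ with $|x-y|=1$, let $f_j$ be a cutoff for $B(x,4^{-j})$, and put $\lambda:=c_0\eps^{1/(s-1)}$ with a small constant $c_0>0$. Then $\eps\lambda=c_0\eps^{s'}$ and $\lambda^s=c_0^s\eps^{s'}$.

\medskip\noindent{\it The case $\beta>n$.} Take $f=\lambda f_1$ and $R^{p+d}=C\lambda^s$, with $C$ chosen so that $\Gamma_f(X)\le R^{p+d}$. For small $\eps$ we have $R\leq1/4$, so the two means in Lemma \ref{test} are $\lambda$ and $0$. Since $ps>p+d$, we have $R^p=o(\lambda)$. Thus $\omega_\mu(\eps)^p\geq c\,\eps\lambda-C\lambda^s$, which is $\gtrsim\eps^{s'}$ if $c_0$ is small.

\medskip\noindent{\it The case $\beta=n$.} Take $f=\lambda(f_1+\dots+f_J)$ with $J=\lfloor c_1\ln(1/\eps)\rfloor$. The function $f_j$ is locally constant outside the annulus $\{4^{-j}\leq|\cdot-x|\leq2\cdot4^{-j}\}$, and these annuli have pairwise disjoint neighborhoods. So (E1) and (E3) give $\Gamma_f(X)\leq C\lambda^sJ=:R^{p+d}$.

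If $c_1>0$ is small, then $R\leq4^{-J}$ for small $\eps$, and the two means are $\lambda J$ and $0$. Since $ps=p+d$, we have $R^p\lesssim\lambda J^{1/s}=o(\lambda J)$. Thus $\omega_\mu(\eps)^p\geq(c\,\eps\lambda-C\lambda^s)J$, which is $\gtrsim\eps^{s'}\ell(\eps)$ if $c_0$ is small.

\medskip\noindent{\it The case $\beta<n$.} For every $j\geq0$ there is $x$ with $\mu(B(x,2^{-j-1}))\leq C2^{-jd}$. This is clear for $d=n$. For $d>n$, use connectedness to choose $x$ at distance exactly $2^{-j-1}$ from a point of $S_j$. The open ball then misses $S_j$, and contains $O(2^{(i-j)n})$ points of $S_i$ for $i>j$, which gives the bound.

Take the least $j$ with $C2^{-jd}\leq\eps/2$, and take $y$ with $|x-y|\geq1/2$. In any plan from $\mu+\eps\delta_x$ to $\mu+\eps\delta_y$, a mass of at least $\eps/2$ goes from $x$ to the complement of this ball. Hence $\omega_\mu(\eps)^p\geq\frac\eps2\,2^{-(j+1)p}\gtrsim\eps^{1+p/d}$. \hfill$\Box$

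\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{C1}]
Let $\sigma$ be normalized Lebesgue measure, $\cF$ the Lipschitz functions, and $\Gamma_f=|\nabla f|^sdx$. By the classical Poincar\'e inequality this is an $(s,s)$-energy for every $s>1$. Equation (\ref{rel}) gives $s=(p+d-n)/(p-1)$. So $s'=1+(p-1)/(d-n+1)$, and $s-n$ has the sign of $d-(n-1)p$. Theorem \ref{T4} gives the stated rates.

For $d=n$ these are the rates (\ref{W}). Let $d>n$. If $d\leq(n-1)p$, then $1/p+1/d<1$, so (\ref{W}) asserts $\omega_\mu^p\lesssim\eps^{1+p/d}$. This is true for $d<(n-1)p$ and false for $d=(n-1)p$. If $d>(n-1)p$, then $s'<\min(p,1+p/d)$, so (\ref{W}) fails by a power.
\end{proof}

\begin{remark}\label{density}
Atoms are not the cause of this failure. Let $b:=d-n+1>1$. Let $U_j$ be the open $c_02^{-jb}$-neighborhood of $2^{-j}\mathbb Z$ in $[0,1]$, with $c_0$ so small that $U:=\bigcup_{j\ge0}U_j$ has length at most $1/2$. Normalized Lebesgue measure $\mu$ on $U\times[0,1]^{n-1}$ is $d$-connected, and its support is the cube.

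The complement of $U_0\cup\dots\cup U_J$ in $[0,1]$ consists of at most $2^J$ intervals $I$, of total length at least $1/2$. Each slab $I\times[0,1]^{n-1}$ has $\mu$-mass $\lesssim\sum_{j>J}2^{j-J}2^{-jb}\lesssim2^{-Jb}$. Choose $J$ with $2^{-Jb}\asymp\eps$ so that these masses are at most $\eps/2$. Let $x,y$ have first coordinates $0$ and $1$. Any plan from $\mu+\eps\delta_x$ to $\mu+\eps\delta_y$ carries a mass of at least $\eps/2$ across the whole of each slab. Since $t\mapsto t^p$ is superadditive and convex, its cost is at least
$$\frac\eps2\sum|I|^p\gtrsim\eps\,2^{-J(p-1)}\asymp\eps^{1+(p-1)/b}.$$
\end{remark}

\begin{proof}[Proof of Corollary \ref{C2}]
We use the following known facts about the carpet.
\begin{itemize}
\item For each $s>1$ it has an $(s,\beta_s)$-energy, where $\beta_s$ is the $s$-walk dimension ([MS], Theorems 1.1, 1.2 and 1.5, restricted to continuous functions).
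\item $\beta_s$ is continuous in $s$ ([MS], Theorem 1.4, together with [B]).
\item $s<\beta_s<n+s-1$, and $(\beta_s-n)/(s-1)$ is strictly increasing ([Y], Section 2).
\item $Q>1$, and $\beta_s>n$ if and only if $s>Q$ ([Ki], Theorem 4.7.6; see also the introductions of [KS] and [MS]).
\end{itemize}
It follows that $\beta_s-n$ has the sign of $s-Q$.

The continuous function $G(s):=p(s-1)-\beta_s-d+n$ is negative near $s=1$ and tends to $+\infty$ with $s$. At $s_0:=1+d/p$ it equals $n-\beta_{s_0}$, which has the sign of $Q-s_0$. So $G$ has a zero $s$ for which $s-s_0$ has the sign of $s_0-Q$. At this zero (\ref{rel}) holds, and $\beta_s-n=p(s-s_0)$. Also $s'<p$, because $p(s-1)\geq\beta_s>s$.

If $s_0<Q$, then $\beta_s<n$, and Theorem \ref{T4} gives $\omega_\mu^p\lesssim\eps^{1+p/d}$, which implies (\ref{W}). If $s_0=Q$, the optimal rate is $\eps^{1+p/d}\ell(\eps)$ and $1+p/d=s'<p$, so (\ref{W}) fails. If $s_0>Q$, the optimal rate is $\eps^{s'}$ with $s'<\min(p,1+p/d)$, so (\ref{W}) fails again.
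\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Apply Theorem \ref{T2}(iii), which is invariant under rescaling of the metric, on the support of $\mu_{(\tau)}$, with $\mu=m_0=\mu_{(\tau)}$ and $m_1=\mu_{(t)}$. Then apply H\"older's inequality to $\int_\tau^th$. The value of $q$ in the $d$-connected case comes from Theorem \ref{T3}. For optimality, take the measure $\mu$ on the arc $\Theta([0,1])$ and apply (\ref{snow}) to the curve
$$\mu_{(t)}=\tfrac12\big(\mu+(1-t)\delta_{\Theta(0)}+t\delta_{\Theta(1)}\big),\qquad0\leq t\leq1 .\qedhere$$
\end{proof}

\section{Optimal teleportation and disconnected support}
The limit at the order $\eps^{1/p}$ is governed by the weight $\rho=0$. Here $\|\nu\|_0$ is the supremum of $\langle\nu,u\rangle$ over all $u$ with $|u(x)-u(y)|\leq|x-y|^p$. The following proposition is an instance of the known formula for directional derivatives of transport costs; see [HKMS]. We include its short proof.

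\begin{proposition}\label{limit}
Let $\mu$ have support $X$. Let $\nu_0,\nu_1$ be signed measures on $X$ with $\nu:=\nu_0-\nu_1\in\cM_0$ and $\mu+\eps\nu_i\geq0$ for small $\eps$. Then
$$\lim_{\eps\searrow0}\eps^{-1}W_p^p(\mu+\eps\nu_0,\mu+\eps\nu_1)=\|\nu\|_0 .$$
\end{proposition}
\begin{proof}
Taking $\phi=\psi=u$ in (\ref{dual}) shows that the quotient is at least $\|\nu\|_0$. For the upper bound, choose optimal pairs $(\phi_\eps,\psi_\eps)$ which are uniformly Lipschitz and, after adding a constant, uniformly bounded. The quotient equals
$$\langle\nu_0,\phi_\eps\rangle-\langle\nu_1,\psi_\eps\rangle-\eps^{-1}\int(\psi_\eps-\phi_\eps)\,d\mu .$$
It is non-negative and $\psi_\eps\geq\phi_\eps$, so $\int(\psi_\eps-\phi_\eps)d\mu=O(\eps)$. As $\mu$ has full support, every uniform limit of these pairs has the form $(u,u)$ with $u$ $0$-admissible. By the Arzel\`a--Ascoli theorem, the upper limit is at most $\|\nu\|_0$.
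\end{proof}

Now let $X$ have finitely many components $X_1,\dots,X_m$. Following [W2], form the complete graph on $\{1,\dots,m\}$ with edge lengths ${\rm dist}(X_i,X_j)^p$. Let $T(\nu)$ be the cost of transporting the positive part of $\sum_i\nu(X_i)\delta_i$ to its negative part, for the path metric of this graph.

\begin{theorem}\label{T5}
Suppose that the normalized restriction of $\mu$ to each $X_i$ is $d$-connected, and that $p>d$. Then, with $\nu_0,\nu_1,\nu$ as in Proposition \ref{limit},
$$\lim_{\eps\searrow0}\eps^{-1/p}W_p(\mu+\eps\nu_0,\mu+\eps\nu_1)=T(\nu)^{1/p}.$$
For every pair $1<p\leq d$ this conclusion fails for some such $\mu$ in a Euclidean space, even with $\nu_1=0$.
\end{theorem}
\begin{proof}
If $p>d$, then (\ref{chain}) gives $D(0)=0$ on each $X_i$. So the $0$-admissible functions on $X$ are exactly those which take a constant value $z_i$ on each $X_i$, with $|z_i-z_j|\leq{\rm dist}(X_i,X_j)^p$. Kantorovich--Rubinstein duality on the graph gives $\|\nu\|_0=T(\nu)$, and Proposition \ref{limit} applies.

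If $p\leq d$, let $X_1=\Theta([0,1])$ and let $X_2$ be a disjoint translate of it. Give each arc half of the measure used in Theorem \ref{T3}. Take $\nu_0=\Theta_\#\big((t-\frac12)dt\big)$ and $\nu_1=0$, so that $T(\nu)=0$. For small $c>0$, the function equal to $c\,\Theta^{-1}$ on $X_1$ and to $0$ on $X_2$ is $0$-admissible. Hence $\|\nu\|_0\geq c/12>0$, and the limit is positive.
\end{proof}

\begin{center}References\end{center}
\begin{description}
\item{[A]} Assouad, P.: {\it Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.
\item{[B]} Baudoin, F.: {\it Korevaar--Schoen--Sobolev spaces and critical exponents in metric measure spaces}, arXiv:2207.12191.
\item{[BB]} Bo{\l}botowski, K., Bouchitt\'e, G.: {\it Sharp inequalities between Zolotarev and Wasserstein distances in ${\rm P}_2(\R^d)$}, arXiv:2511.00232.
\item{[BJR]} Bouchitt\'e, G., Jimenez, C., Rajesh, M.: {\it A new $L^\infty$ estimate in optimal mass transport}, Proc. Amer. Math. Soc. 135 (2007), 3525--3535.
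\item{[HK]} Haj{\l}asz, P., Koskela, P.: {\it Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.
\item{[HKMS]} Hundrieser, S., Klatt, M., Munk, A., Staudt, T.: {\it A unifying approach to distributional limits for empirical optimal transport}, Bernoulli 30 (2024).
\item{[I]} Ilmanen, T.: {\it The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1 (1993), 193--204.
\item{[JR]} Jylh\"a, H., Rajala, T.: {\it $L^\infty$ estimates in optimal mass transportation}, arXiv:1508.05205.
\item{[Ki]} Kigami, J.: {\it Geometry and Analysis of Metric Spaces via Weighted Partitions}, Lecture Notes in Mathematics 2265, Springer, 2020.
\item{[KS]} Kajino, N., Shimizu, R.: {\it Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, arXiv:2404.13668.
\item{[LL]} Lasry, J.-M., Lions, P.-L.: {\it A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.
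\item{[MS]} Murugan, M., Shimizu, R.: {\it First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, arXiv:2308.06232 (version of February 2025).
\item{[NB]} Niles-Weed, J., Berthet, Q.: {\it Minimax estimation of smooth densities in Wasserstein distance}, Ann. Statist. 50 (2022), 1519--1540.
\item{[P]} Peyre, R.: {\it Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localisation of Wasserstein distance}, arXiv:1104.4631.
\item{[V]} Villani, C.: {\it Optimal Transport: Old and New}, Springer, 2009.
\item{[W1]} Wolansky, G.: {\it Limit theorems for optimal mass transportation}, Calc. Var. Partial Differential Equations 42 (2011), 487--516.
\item{[W2]} Wolansky, G.: {\it From optimal transportation to optimal teleportation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1669--1685. Numbering follows arXiv:1402.3990.
\item{[Y]} Yang, M.: {\it On the dichotomy of $p$-walk dimensions on metric measure spaces II}, arXiv:2611.02422.
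\item{[Z]} Zighem, A.: {\it Sharp comparisons of Wasserstein distances with their sliced variants}, arXiv:2612.02888.
\end{description}

\end{document}
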